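\documentclass[11pt]{article}
\usepackage{fullpage,times,microtype,booktabs}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\maxdet}{MAXDET}
\DeclareMathOperator{\maxvol}{MAXVOL}
\DeclareMathOperator{\Vol}{VOL}
\DeclareMathOperator{\loss}{LOSS}
\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Composable Core-sets for Determinant Maximization:\\ An Optimal Sampling Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A composable core-set for determinant maximization must keep at least $k$ vectors of each data set. Indyk, Mahabadi, Oveis Gharan and Rezaei showed that Local Search keeps exactly $k$ and has approximation factor $O(k)^{2k}$. The better factor $\tilde O(k)^k$ was known only for larger core-sets. We show that $k$ vectors drawn by volume sampling from an optimal design have expected approximation factor at most $\min\{k,em\}^k$, for every partition of the data into $m$ parts. A version that loses an extra $(1+\eps)^k$ runs in time linear in the number of points. We then prove matching lower bounds. For size $k$, the best randomized factor lies between $(k-1)^k$ and $k^k$, and the best deterministic factor lies between $(k-1)^{2k}$ and $k^{2k}$. Both are thus determined up to an absolute constant. Finally, for every $m$ and every polynomial size, the best randomized factor is $\Theta(\min\{k,m\})^k$.
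\end{abstract}

\section{Introduction}
Let $P\subset\R^d$ be a finite set and let $k\le d$. Determinant maximization asks for $k$ vectors of $P$ whose Gram determinant is as large as possible. We write $\maxdet_k(P)$ for this largest value. The problem is the MAP inference task for determinantal point processes, a standard model of diversity \cite{KT12}. It can be approximated within $e^{k+o(k)}$ in polynomial time \cite{Nik15}, and some exponential loss is necessary unless $\mathrm{P}=\mathrm{NP}$ \cite{CM13}.

When the data is split into parts $P_1,\dots,P_m$, one would like to summarize each part separately and solve the problem on the summaries. This is the purpose of \emph{composable core-sets} \cite{IMMM14}. A core-set function $c$ selects a subset $c(P)$ of each set $P$, and its quality on a given input is measured by
\[
\loss=\frac{\maxdet_k\big(\bigcup_{i=1}^m P_i\big)}{\maxdet_k\big(\bigcup_{i=1}^m c(P_i)\big)} .
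\]
Its \emph{size} is the largest value of $|c(P)|$. The case $m=1$ shows that a finite loss requires size at least $k$.

\paragraph{Known core-sets.}
The main theorem of Indyk, Mahabadi, Oveis Gharan and Rezaei \cite{IMOR19} is that Local Search has size $k$ and loss $O(k)^{2k}$. Mahabadi and Vuong \cite{MV26} give the bound $k^{2k}$ for an exact local optimum. With size $\tilde O(k)$, the spectral spanners of \cite{IMOR20} have loss $\tilde O(k)^k$, and the same paper shows that polynomial size forces loss $k^{k-o(k)}$. Thus the known bound at the smallest size is roughly the square of the known bound at larger sizes. None of these guarantees improves when there are few parts.

\subsection{Our Contributions}
We allow the core-set function to toss coins. The sets $P_1,\dots,P_m$ remain arbitrary. They are fixed before the coins are tossed, and different parts use independent coins.

\paragraph{The Sampling algorithm.}
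Our algorithm runs a local search over \emph{weights} on the points. It then draws one $k$-subset with probability proportional to its weighted determinant.

\begin{theorem}\label{thm:main}
For every $\eps\in[0,1]$, the Sampling algorithm is a core-set function of size $k$ such that, for all $m$ and all $P_1,\dots,P_m\subset\R^d$,
\[
\E[\loss]\le(1+\eps)^k\,\min\{k,em\}^k .
\]
For $\eps>0$ it processes a set $P$ with $|P|\cdot\mathrm{poly}(k/\eps)$ arithmetic operations and inner product queries.
\end{theorem}

Taking $\eps=1/k$ gives expected loss at most $e\,k^k$ in polynomial time. By Markov's inequality, the loss is $O(\min\{k,m\})^k$ with probability at least $1-2^{-k}$. This halves the exponent of \cite{IMOR19} without keeping any more points. For $m=o(k)$ it also goes below the $k^{k}$ scale of the larger core-sets. The algorithm does not need to know $m$.

\paragraph{Optimality at size $k$.}
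The next theorem shows that $k^k$ is the right answer up to a factor $(k/(k-1))^k\le4$. It also shows that the coins are necessary.

\begin{theorem}\label{thm:lower}
Let $d\ge k\ge2$. Suppose that a core-set function of size $k$ has $\E[\loss]\le\alpha$ on all inputs with at most $k$ parts. Then $\alpha\ge(k-1)^k$. If the function is deterministic, then $\alpha\ge(k-1)^{2k}$.
\end{theorem}

\paragraph{Optimality among larger core-sets.}
Keeping polynomially many points improves Theorem~\ref{thm:main} by at most a factor $2^{O(k)}$, whatever the number of parts.

\begin{theorem}\label{thm:large}
There is an absolute constant $c_0>0$ with the following property. Let $d\ge k\ge2$, $1\le m\le k$ and $k\le s\le k^\beta$. For every randomized core-set function of size $s$, there is an input with $m$ parts on which, with probability at least $1/2$,
\[
\loss\ge(c_0m/\beta^2)^k .
\]
If $s\le2^{k/m}$, the bound can be replaced by $(c_0m)^k$.
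\end{theorem}

For $m>k$ one adds empty parts. So for each fixed $\beta$ and all sizes $k\le s\le k^\beta$, the optimal loss is $\Theta(\min\{k,m\})^k$, and size $k$ already attains it.

\paragraph{Directional volume.}
The analysis in \cite{IMOR19} preserves the distance of the farthest point from \emph{every} $(k-1)$-dimensional subspace at once. With $k$ points, this can cost a factor $k^2$ in squared distance. Our starting point is that the exchange argument needs only \emph{one} subspace for each part, and this subspace can be chosen independently of that part's coins. For a fixed subspace, we show that a volume sample costs only a factor $k$ in expectation. Since one part may hold several points of the optimum, we extend directional height to a notion of \emph{directional volume} (Section~\ref{sec:dirvol}).

\subsection{Related Work}
Gollapudi, Mahabadi and Sivashankar \cite{GMS23} state a bound of $O(k)^{3k}$ for the Greedy core-set; we do not use it. When $d=k$, volumetric spanners \cite{HK16,BMV23} yield loss $O(k)^k$ with size $3k$. The term ``randomized composable core-set'' usually refers to a model in which the \emph{partition} is random \cite{MZ15,BENW15}. We make no such assumption.

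The components of our algorithm are known. The weights are a version of the $D$-optimal design \cite{KW60}, which Nikolov \cite{Nik15} rounded to approximate the offline problem, and we find them by a Frank--Wolfe update as in \cite{Kha96}. Volume sampling \cite{DR10} from design weights was used by Nikolov, Singh and Tantipongpipat \cite{NST19} to bound inverse moments in $A$-optimal design. Our domination argument follows the negative dependence theory of \cite{FM92,Lyo03,BBL09}. Mahabadi and Vuong \cite{MV26} applied a different consequence of that theory, an exchange inequality, to core-sets. What is new is the bound on the expected loss in directional volume, and its composition across parts.

Both lower bounds use the idea of \cite{IMOR20} that long vectors in other parts can single out a direction. The proof of Theorem~\ref{thm:large} also uses their idea of hiding the important vector among nearly orthogonal ones.

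\section{Preliminaries}
All point sets are finite. For a list $B$ of vectors, $\Vol(B)$ is the $|B|$-dimensional volume of the parallelepiped that they span, and $w(B)=\Vol(B)^2$ is their Gram determinant. We put $w(\emptyset)=1$. We write $A\sqcup B$ for concatenation, so $w(A\sqcup B)=0$ if a vector occurs in both lists. We also put $\maxvol_k=\sqrt{\maxdet_k}$. The span of $B$ is $\langle B\rangle$, and $\Pi_H$ is the orthogonal projection onto a subspace $H$. If $Y$ is a basis of $H$, then
\begin{equation}\label{eq:base}
w(T\sqcup Y)=w(Y)\,w(\Pi_{H^\perp}T).
\end{equation}

\paragraph{The Greedy algorithm.}
Greedy repeatedly adds the point farthest from the span of the points chosen so far.

\begin{theorem}[\cite{CM09}]\label{thm:greedy}
After $r$ steps on $P$, Greedy has a set of volume at least $\maxvol_r(P)/r!$.
\end{theorem}

\paragraph{Volume sampling.}
Consider a finite indexed family of vectors of rank at least $k$. A \emph{volume sample} is a random $k$-subset $B$ of the indices with probability proportional to $w(B)$. This distribution is strongly Rayleigh \cite{BBL09,AOR16}, and strongly Rayleigh distributions are negatively associated \cite[Theorem~4.9]{BBL09}. We use this in the following form.

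\begin{theorem}[\cite{BBL09}]\label{thm:NA}
Let $B$ be a volume sample and let $I_1,I_2$ be disjoint sets of indices. If $f_1$ and $f_2$ are real functions that are nondecreasing under inclusion, then
\[
\E[f_1(B\cap I_1)f_2(B\cap I_2)]\le\E[f_1(B\cap I_1)]\cdot\E[f_2(B\cap I_2)].
\]
\end{theorem}

\subsection{Core-sets}
A \emph{randomized core-set function} assigns to each point set $P$ a distribution on subsets of $P$. On an input $P_1,\dots,P_m$, the sets $c(P_1),\dots,c(P_m)$ are drawn independently. We consider only inputs with a positive optimum, and a positive number divided by $0$ is $+\infty$. In particular, a finite bound on $\E[\loss]$ implies that the union of the core-sets has rank at least $k$ with probability one.

\section{Directional Volume}\label{sec:dirvol}
In this section we reduce composability to a property of a single point set.

\begin{definition}[Directional volume]
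Let $1\le j\le k$ and let $H$ be a subspace of dimension $k-j$. The directional volume of $P$ with respect to $H$ is
\[
h_j(P,H)=\max_{T\subseteq P,\ |T|=j}\Vol(\Pi_{H^\perp}T),
\]
and it is $0$ if $|P|<j$.
\end{definition}

The case $j=1$ is the $k$-directional height of \cite{IMOR19}.

\begin{definition}[Core-set for directional volume]
A random subset $S\subseteq P$ is a $\lambda$-core-set for directional volume if, for every $1\le j\le k$ and every fixed $(k-j)$-dimensional subspace $H$ with $h_j(P,H)>0$,
\[
\E\left[\frac{h_j(P,H)^2}{h_j(S,H)^2}\right]\le\frac{\lambda^j}{j!}.
\]
\end{definition}

\begin{lemma}\label{lem:compose}
If $c(P)$ is a $\gamma k$-core-set for directional volume for every $P$, then $\E[\loss]\le\gamma^k\min\{k,em\}^k$ on every input with $m$ parts.
\end{lemma}
\begin{proof}
Split an optimal solution into disjoint sets $O_i\subseteq P_i$, and put $k_i=|O_i|$. Discard the parts with $k_i=0$; this only decreases $m$. We replace $O_1,\dots,O_m$ in turn by sets $T_i\subseteq c(P_i)$ of the same sizes. Let
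\[
Y_i=T_1\sqcup\dots\sqcup T_{i-1}\sqcup O_{i+1}\sqcup\dots\sqcup O_m ,
\]
and let $T_i$ maximize $w(T_i\sqcup Y_i)$, with ties broken by a fixed rule. Put $B_{i-1}=O_i\sqcup Y_i$ and $B_i=T_i\sqcup Y_i$. Up to order these definitions are consistent, and $B_0$ is the optimal solution.

Condition on $c(P_1),\dots,c(P_{i-1})$, and assume inductively that $w(B_{i-1})>0$. Then $H=\langle Y_i\rangle$ is a fixed subspace of dimension $k-k_i$, and the distribution of $c(P_i)$ is unchanged. By \eqref{eq:base},
\[
\frac{w(B_{i-1})}{w(B_i)}\le\frac{h_{k_i}(P_i,H)^2}{h_{k_i}(c(P_i),H)^2}.
\]
The right side has conditional expectation at most $(\gamma k)^{k_i}/k_i!$. In particular, $T_i$ exists and $w(B_i)>0$ with probability one. The final list $B_m$ consists of $k$ distinct points of the core-sets. Taking the conditional expectations from $i=m$ down to $i=1$ gives
\[
\E[\loss]\le\E\left[\frac{w(B_0)}{w(B_m)}\right]\le\prod_{i=1}^m\frac{(\gamma k)^{k_i}}{k_i!}=\gamma^k\,\frac{k^k}{k!}\binom{k}{k_1,\dots,k_m}.
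\]
The multinomial coefficient is at most $\min\{k!,m^k\}$, and $k^k/k!\le e^k$.
\end{proof}

\section{The Sampling Algorithm}
We now describe the algorithm and prove Theorem~\ref{thm:main}. Fix $P$ and let $r=\min\{k,\rank P\}$. If $r=0$ we return the empty set, so assume that $r\ge1$.

For a probability vector $\mu$ on $P$, write $\mu^T=\prod_{p\in T}\mu(p)$. For a list $Y$ of at most $r$ vectors, which need not belong to $P$, define
\[
g_Y(\mu)=\sum_{T\subseteq P,\ |T|=r-|Y|}\mu^T\,w(T\sqcup Y).
\]
We abbreviate $g=g_\emptyset$ and $g_v=g_{\{v\}}$. The polynomial $g$ is homogeneous of degree $r$ and affine in each variable, and $g_v$ is its partial derivative with respect to $\mu(v)$. Hence, for $v\in P$ and $\eta\ge0$,
\begin{equation}\label{eq:step}
g\left(\frac{\mu+\eta\mathbf 1_v}{1+\eta}\right)=\frac{g(\mu)+\eta g_v(\mu)}{(1+\eta)^r}.
\end{equation}

\begin{definition}[Design]
For $\gamma\ge1$, a probability vector $\mu$ on $P$ is a $\gamma$-design if $g(\mu)>0$ and $g_v(\mu)\le\gamma r\,g(\mu)$ for all $v\in P$. A \emph{sample from $\mu$} is a random $r$-subset $S\subseteq P$ with probability $\mu^Sw(S)/g(\mu)$.
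\end{definition}

\begin{algorithm}[t]
\caption{Sampling Algorithm}\label{alg}
\begin{algorithmic}
\STATE {\bfseries Input:} A point set $P$, an integer $k$, and $\eps\in(0,1]$.
\STATE {\bfseries Output:} A subset of $P$ of size $r=\min\{k,\rank P\}$.
\STATE Let $\mu$ be uniform on the first $r$ points chosen by Greedy, and let $\eta=\frac{\eps}{(1+\eps)r}$.
\WHILE{some $v\in P$ has $g_v(\mu)>(1+\eps)r\,g(\mu)$}
\STATE $\mu\leftarrow(\mu+\eta\mathbf 1_v)/(1+\eta)$.
\ENDWHILE
\STATE {\bfseries Return} a sample from $\mu$.
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg} samples from a $(1+\eps)$-design. For $\eps=0$ we instead let $\mu$ maximize $g$ over all probability vectors. Differentiating \eqref{eq:step} at $\eta=0$ shows that this $\mu$ is a $1$-design. The approximation guarantee in Theorem~\ref{thm:main} now follows by combining Lemma~\ref{lem:compose} with the following lemma.

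\begin{lemma}\label{lem:key}
A sample from a $\gamma$-design is a $\gamma k$-core-set for directional volume.
\end{lemma}

Before proving it, we bound the running time.

\paragraph{Running time.}
By \eqref{eq:step}, each iteration multiplies $g$ by at least $(1+\eps)e^{-\eps/(1+\eps)}\ge e^{\eps^2/8}$. For the last inequality, note that the logarithm of the left side is $\int_0^\eps x(1+x)^{-2}dx$. By Theorem~\ref{thm:greedy}, initially $g\ge\maxdet_r(P)/(r^r\,r!^2)$. At all times $g\le\maxdet_r(P)/r!$, because $\sum_{|T|=r}\mu^T\le1/r!$. So there are at most $16\eps^{-2}r\ln r$ iterations, and $\mu$ is always supported on $\mathrm{poly}(k/\eps)$ points.

The value $g(\mu)$ is the sum of the $r\times r$ principal minors of the matrix $(\mu(p)\langle p,q\rangle)_{p,q}$ on this support. Up to sign, it is a coefficient of the characteristic polynomial. Also $g_v(\mu)=g(\mu+\mathbf 1_v)-g(\mu)$. An iteration therefore costs $|P|\cdot\mathrm{poly}(k/\eps)$. Greedy, which also determines $r$, fits in the same bound. The final sample can be drawn from the Gram matrix of the support in polynomial time \cite{DR10,KT12}. Every step uses the points only through their inner products.

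\subsection{Proof of Lemma~\ref{lem:key}}
Assume first that $r=k$. We omit the argument $\mu$ from $g$ and $g_Y$.

Let $Y$ be a linearly independent list of at most $k$ vectors. The support of $\mu$ has rank at least $k$, so $Y$ can be extended from it to $k$ independent vectors. Hence $g_Y>0$, and
\[
\pi_Y(T)=\frac{\mu^Tw(T\sqcup Y)}{g_Y}
\]
is a distribution on the $(k-|Y|)$-subsets of $P$. Our sample $S$ has distribution $\pi_\emptyset$. We need two lemmas. The first says that $S$ is at least as good as a sample from $\pi_Y$, although the algorithm does not know $Y$.

\begin{lemma}\label{lem:dom}
If $\phi:2^P\to[0,\infty]$ is nonincreasing under inclusion, then $\E[\phi(S)]\le\E_{T\sim\pi_Y}[\phi(T)]$.
\end{lemma}

\begin{lemma}\label{lem:submult}
For any two lists $X,Y$ with $|X|+|Y|\le k$, we have $g\cdot g_{X\sqcup Y}\le g_X\cdot g_Y$.
\end{lemma}

Let us see how they imply the result. Fix $j$ and $H$, let $Y$ be an orthonormal basis of $H$, and put $\phi(A)=h_j(A,H)^{-2}$. This function is nonincreasing, and $\phi(T)=1/w(T\sqcup Y)$ when $|T|=j$. In Lemma~\ref{lem:dom} the determinants therefore cancel:
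\begin{equation}\label{eq:cancel}
\E\big[h_j(S,H)^{-2}\big]\le\sum_{T:\ \pi_Y(T)>0}\frac{\mu^Tw(T\sqcup Y)}{g_Y}\cdot\frac1{w(T\sqcup Y)}\le\frac1{j!\,g_Y}.
\end{equation}
Next, let $V\subseteq P$ be a $j$-subset attaining $h_j(P,H)$. Since $|V|+|Y|=k$, we have $g_{V\sqcup Y}=w(V\sqcup Y)$. Applying Lemma~\ref{lem:submult} once for each point of $V$ gives
\begin{equation}\label{eq:upper}
h_j(P,H)^2=g_{V\sqcup Y}\le g_Y\prod_{v\in V}\frac{g_v}{g}\le(\gamma k)^j\,g_Y .
\end{equation}
The product of \eqref{eq:cancel} and \eqref{eq:upper} is the required bound.

\begin{proof}[Proof of Lemma~\ref{lem:dom}]
By truncation and monotone convergence we may assume that $\phi$ is bounded. For $t>0$, form the family consisting of $\sqrt{\mu(p)}\,p$ for $p\in P$ and $\sqrt t\,y$ for $y\in Y$, where the members of $Y$ get new indices. Let $B$ be a volume sample from it. Apply Theorem~\ref{thm:NA} to $-\phi(B\cap P)$ and the indicator of $Y\subseteq B$. This gives
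\[
\E[\phi(B\cap P)]\le\E[\phi(B\cap P)\mid Y\subseteq B].
\]
Given $Y\subseteq B$, the set $B\cap P$ has distribution $\pi_Y$ for every $t$. As $t\to0$, its unconditional distribution tends to $\pi_\emptyset$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:submult}]
Use the same family, now adding the members of both $X$ and $Y$ with new indices and scale $\sqrt t$. For each $Z\in\{X,Y,X\sqcup Y\}$, as $t\to0$,
\[
\Pr[Z\subseteq B]=t^{|Z|}\big(g_Z/g+O(t)\big).
\]
Theorem~\ref{thm:NA} gives $\Pr[X\sqcup Y\subseteq B]\le\Pr[X\subseteq B]\Pr[Y\subseteq B]$. Divide by $t^{|X|+|Y|}$ and let $t\to0$.
\end{proof}

It remains to treat $r=\rank P<k$. Add to $P$ a set $D$ of $k-r$ orthogonal vectors of length $\delta$, lying in new dimensions. Let $\mu'$ equal $(r/k)\mu$ on $P$ and $1/k$ on each point of $D$, and let $g'$ be the polynomial of $P\cup D$. Every independent $k$-subset of $P\cup D$ consists of $D$ and $r$ points of $P$. Consequently
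\[
g'_v/g'=(k/r)\,g_v/g\le\gamma k\quad(v\in P),\qquad g'_v/g'=k\quad(v\in D).
\]
So $\mu'$ is a $\gamma$-design, and a sample from it is distributed as $S\cup D$. The case already proved gives
\[
\E\big[h_j(P,H)^2/h_j(S\cup D,H)^2\big]\le(\gamma k)^j/j!.
\]
As $\delta\downarrow0$, the quantity $h_j(S\cup D,H)$ decreases to $h_j(S,H)$. Monotone convergence completes the proof of Lemma~\ref{lem:key}, and hence of Theorem~\ref{thm:main}. \qed

\subsection{Two Consequences}
The same lemma gives a bound for Local Search that improves when there are few parts. For $\eps=0$ it includes the deterministic bound $k^{2k}$ of \cite{MV26}.

\begin{corollary}\label{cor:ls}
Suppose that each $c(P)$ is an independent $r$-subset of $P$ whose volume cannot be increased by a factor larger than $1+\eps$ by one swap. Then $\loss\le(1+\eps)^{2k}k^k\min\{k,em\}^k$.
\end{corollary}
\begin{proof}
Let $\mu$ be uniform on $C=c(P)$. For every $v\in P$,
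\[
\frac{g_v}{g}=r\sum_{p\in C}\frac{w((C\setminus\{p\})\sqcup\{v\})}{w(C)}\le(1+\eps)^2r^2 .
\]
So $\mu$ is a $(1+\eps)^2k$-design, and a sample from it always equals $C$. Apply Lemmas~\ref{lem:key} and~\ref{lem:compose}.
\end{proof}

\begin{remark}[Partition constraints]
Suppose that the points belong to $t$ groups, and a solution must take a prescribed number from each group. Run the algorithm separately on each group within each part. The proof of Lemma~\ref{lem:compose} preserves the number of points taken from each of these sets, so it preserves feasibility. This gives size $tk$ and expected loss at most $(1+\eps)^kk^k$. The bound of \cite{MV26} at this size is $k^{2k}$.
\end{remark}

\section{A Lower Bound for Size $k$}
In this section we prove Theorem~\ref{thm:lower}. We work in $\R^k\subseteq\R^d$ and assume that $\alpha<\infty$. Put $\theta=2$ if $c$ is deterministic and $\theta=1$ otherwise. We must show that $\alpha\ge(k-1)^{\theta k}$.

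We use sets of $k+1$ points in which each point that can be dropped is important for one coordinate. In the final input, part $j$ is stretched along coordinate $j$. An averaging argument over scales prevents $c$ from recognizing which coordinate has been stretched.

Fix a large number $L$, and let $\Delta=\{z\in\R^k:z_i>0,\ \sum_iz_i=1\}$. For $a\in\mathbb Z^k$ and $z\in\Delta$, define
\[
P(a,z)=\mathrm{diag}(L^{a_1},\dots,L^{a_k})\cdot\{z,\ e_1-z,\ \dots,\ e_k-z\}.
\]
The points $e_i-z$ span the hyperplane where the coordinates sum to zero, and $z$ lies outside it. Since $\alpha$ is finite, $c(P(a,z))$ has rank $k$ with probability one. So it keeps the image of $z$ and drops the image of exactly one $e_j-z$. Let $\rho_j(a,z)$ be the probability of dropping this point. Then $\sum_j\rho_j(a,z)=1$. Call $z$ \emph{bad for $(a,j)$} if $\rho_j(a,z)\ge z_j$.

For a set $A$, let $\tau_j(A)=\max_{p\in A}|p_j|$. With $P=P(a,z)$, put
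\[
R_j(a,z)=\E\big[\tau_j(P)^2/\tau_j(c(P))^2\big],\qquad \eta=1/(\alpha+1).
\]

\begin{lemma}\label{lem:bad}
If $z$ is bad for $(a,j)$, then $R_j(a,z)\ge(1/z_j-1)^\theta$ and $z_j\ge\eta$.
\end{lemma}
\begin{proof}
If $z_j\ge1/2$, both claims follow from $R_j\ge1$ and $\alpha\ge1$. Let $z_j<1/2$. Before scaling, $e_j-z$ has $j$-th coordinate $1-z_j$, and every other point has $j$-th coordinate $\pm z_j$. Therefore
\[
R_j=1+\rho_j\big((1/z_j-1)^2-1\big)\ge1+z_j\big(1/z_j^2-2/z_j\big)=1/z_j-1 .
\]
If $c$ is deterministic, then $\rho_j=1$ and $R_j=(1/z_j-1)^2$.

Now consider the two parts $P$ and $Q=\{Me_i:i\ne j\}$. For each $A\subseteq P$, the quantity $\maxdet_k(A\cup Q)/M^{2k-2}$ tends to $\tau_j(A)^2$ as $M\to\infty$. Since $c(Q)\subseteq Q$, this gives $R_j\le\alpha$. Hence $1/z_j-1\le\alpha$.
\end{proof}

Let $u_j(a)$ be the infimum of $z_j$ over all $z$ that are bad for $(a,j)$, and let $u_j(a)=1$ if there is no such $z$. By Lemma~\ref{lem:bad}, $u_j(a)\ge\eta$.

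\begin{lemma}\label{lem:amgm}
For every $a$ we have $\sum_ju_j(a)\le1$ and $\prod_j(1/u_j(a)-1)\ge(k-1)^k$.
\end{lemma}
\begin{proof}
Suppose that $\sum_ju_j>1$, and take $z=u/\sum_ju_j\in\Delta$. Then $z_j<u_j$, and hence $\rho_j(a,z)<z_j$, for every $j$. This is impossible, because both sides sum to $1$. Thus $\sum_ju_j\le1$, and the AM--GM inequality gives
\[
\frac1{u_j}-1\ge\frac{\sum_{i\ne j}u_i}{u_j}\ge(k-1)\,\frac{\prod_{i\ne j}u_i^{1/(k-1)}}{u_j}.
\]
Multiply these inequalities over $j$.
\end{proof}

In particular, $\eta\le u_j(a)\le1-\eta$, so a bad $z$ exists for every pair $(a,j)$. Take $L$ large enough that $\xi=k!/(L\eta^k)<1$.

\begin{lemma}\label{lem:needles}
For every $b\in\mathbb Z^k$,
\[
\alpha\ge\Big(\frac{1-\xi}{1+\xi}\Big)^2\prod_{j=1}^k\Big(\frac1{u_j(b+e_j)}-1\Big)^\theta .
\]
\end{lemma}
\begin{proof}
Choose $z^{(j)}$ bad for $(b+e_j,j)$, and take the parts $P_j=P(b+e_j,z^{(j)})$. After the core-sets have been drawn, divide coordinate $i$ of all points by $L^{b_i+1}$, for every $i$. This changes neither the loss nor the ratios $\tau_j(P_j)/\tau_j(c(P_j))$. A point of $P_j$ now has $j$-th coordinate at most $1$, and all other coordinates at most $1/L$, in absolute value.

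Let $A_j=P_j$ for all $j$, or let $A_j=c(P_j)$ for all $j$. Take any $k$ points of $\bigcup_jA_j$, assign each to a set $A_j$ containing it, and expand their determinant over permutations. At most one term takes coordinate $j$ from a point assigned to $A_j$ for all $j$. Every other term is at most $1/L$ in absolute value. This bounds the maximum volume from above, and choosing a point attaining $\tau_j(A_j)$ for each $j$ bounds it from below:
\[
\Big|\maxvol_k\Big(\bigcup_jA_j\Big)-\prod_j\tau_j(A_j)\Big|\le\frac{k!}{L}\le\xi\prod_j\tau_j(A_j).
\]
The last step uses $\tau_j(A_j)\ge z^{(j)}_j\ge\eta$. The $k$ core-sets are independent, so
\[
\alpha\ge\E[\loss]\ge\Big(\frac{1-\xi}{1+\xi}\Big)^2\prod_jR_j(b+e_j,z^{(j)}).
\]
Apply Lemma~\ref{lem:bad}, and let each $z^{(j)}_j$ approach its infimum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $f_j(a)=\ln(1/u_j(a)-1)$, so that $|f_j|\le\ln(1/\eta)$. Take logarithms in Lemma~\ref{lem:needles} and average over $b\in\{1,\dots,N\}^k$. Replacing $f_j(b+e_j)$ by $f_j(b)$ changes its average by at most $2\ln(1/\eta)/N$. By Lemma~\ref{lem:amgm}, $\sum_jf_j(b)\ge k\ln(k-1)$ for every $b$. Letting $N\to\infty$ gives
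\[
\ln\alpha\ge2\ln\frac{1-\xi}{1+\xi}+\theta k\ln(k-1).
\]
Since $\eta$ does not depend on $L$, we have $\xi\to0$ as $L\to\infty$. This proves the theorem.
\end{proof}

\section{A Lower Bound for Larger Core-sets}
In this section we prove Theorem~\ref{thm:large}. Each part hides its contribution to the optimum among more candidates than the core-set can hold.

Put $N=2ks$. An \emph{$(r,j,\lambda)$-system} is a family of $N$ orthonormal $j$-tuples in $\R^r$ such that every vector of a tuple has squared projection at most $\lambda j/r$ onto the span of each other tuple. If $r>\lambda j$, the tuples are pairwise disjoint.

\begin{lemma}\label{lem:systems}
Let $j\le k$ and $r>\lambda j$. An $(r,j,\lambda)$-system exists in each of the following cases:
\begin{enumerate}
\item[(a)] $r\ge\sqrt k$ and $\lambda=4D^2$, where $D=\lceil8\beta+16\rceil$;
\item[(b)] $s\le4^j$ and $\lambda=25$.
\end{enumerate}
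\end{lemma}

We prove this at the end of the section.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Write $k=k_1+\dots+k_m$ with $k_i\in\{\lfloor k/m\rfloor,\lceil k/m\rceil\}$, so that $k/(2m)\le k_i\le2k/m$. Put $r_i=k_1+\dots+k_i$. For the first statement take $\lambda=4D^2\le2500\beta^2$. For the second take $\lambda=25$, and note that $s\le2^{k/m}\le4^{k_i}$. Call $i$ \emph{active} if $r_i\ge\sqrt k$ and $r_i>\lambda k_i$.

Let $L=k^k$ and $H_m=\R^k$. For $i=m,m-1,\dots,1$, we are given a subspace $H_i$ of dimension $r_i$, and we do the following.
\begin{itemize}
\item If $i$ is active, place an $(r_i,k_i,\lambda)$-system in $H_i$. Otherwise place a single orthonormal $k_i$-tuple in $H_i$.
\item Let $P_i$ be the union of these tuples, multiplied by $L^{m-i}$.
\item Choose one of the tuples, $F_i$, uniformly at random, and put $H_{i-1}=H_i\cap\langle F_i\rangle^\perp$.
\end{itemize}
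Given $F_m,\dots,F_{i+1}$, the set $c(P_i)$ is independent of $F_i$. So for active $i$, it meets $L^{m-i}F_i$ with probability at most $s/N=1/(2k)$. By a union bound and averaging, we can fix all the $F_i$ so that, with probability at least $1/2$, the core-sets miss $L^{m-i}F_i$ for every active $i$. Assume that this event occurs.

The tuples $F_1,\dots,F_m$ form an orthonormal basis of $\R^k$. Hence the optimum is at least $L^{2K}$, where $K=\sum_i(m-i)k_i=\sum_{i<m}r_i$. Consider $k$ independent points of the core-sets, of which $n_i$ come from $P_i$. Since $P_1,\dots,P_i\subset H_i$, we have $n_1+\dots+n_i\le r_i$. Summing over $i<m$ gives $\sum_i(m-i)n_i\le K$, with equality only if $n_i=k_i$ for all $i$.

If the inequality is strict, Hadamard's inequality bounds the Gram determinant by $L^{2K-2}$. If equality holds, the matrix of the points is block triangular in the basis $F_1,\dots,F_m$. Hadamard's inequality on each diagonal block then bounds the Gram determinant by
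\[
L^{2K}\prod_{i\text{ active}}(\lambda k_i/r_i)^{k_i}.
\]
The product is at least $k^{-k}\ge L^{-2}$, so this bound holds in both cases. Therefore
\[
\loss\ge\prod_{i\text{ active}}\Big(\frac{r_i}{\lambda k_i}\Big)^{k_i}\ge e^{-k}\prod_{i=1}^m\Big(\frac{r_i}{\lambda k_i}\Big)^{k_i}\ge e^{-k}\,k!\,\Big(\frac m{2\lambda k}\Big)^k\ge\Big(\frac m{2e^2\lambda}\Big)^k .
\]
For the second inequality, the factors with $r_i\le\lambda k_i$ are at most $1$, and those with $r_i<\sqrt k$ have product at most $(\sqrt k)^{\sqrt k}\le e^k$. The third inequality uses $\prod_ir_i^{k_i}\ge k!$ and $k_i\le2k/m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:systems}]
For (a), we combine graphs of polynomials \cite{DeV07} with Hadamard matrices, as in \cite{WB05}. Choose a power of two $q$ with $r/4<q^2\le r$. Then $q^2>D^2j$, so $q>D$ and $q^2>j$. Also $q^4\ge4q^2>\sqrt k$, so $q^D\ge k^{\beta+2}\ge N$.

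Let $(\chi_b(x))_{b,x\in\mathbb F_q}$ be a $\pm1$ matrix with orthogonal rows. For a polynomial $f$ over $\mathbb F_q$ of degree at most $D$ with $f(0)=0$, and for $a,b\in\mathbb F_q$, define a vector indexed by $\mathbb F_q^2$ by
\[
v_{f,a,b}(x,y)=q^{-1/2}\,\chi_b(x)\,\mathbf 1[y=f(x)+a].
\]
For each of the $q^D$ polynomials $f$, these $q^2$ vectors are orthonormal. If $f\ne f'$, the graphs of $f+a$ and $f'+a'$ share at most $D$ points, so the corresponding vectors have inner product at most $D/q$ in absolute value. Take $j$ vectors for each of $N$ polynomials. Every squared projection is then at most $jD^2/q^2\le4D^2j/r$.

For (b), take $N$ independent uniformly random orthonormal $j$-tuples. By \cite[Lemma~2.2]{DG03}, for $\lambda>1$ a uniform unit vector in $\R^r$ has squared projection at least $\lambda j/r$ onto a fixed $j$-dimensional subspace with probability at most $\exp(\frac j2(1-\lambda+\ln\lambda))$. For $\lambda=25$ this is less than $e^{-10j}$. The number of pairs of a vector and another tuple is at most $N^2j\le4k^3s^2\le s^7\le4^{7j}<e^{10j}$. A union bound completes the proof.
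\end{proof}

\section{Conclusion}
We showed that one volume sample from an optimal design is a composable core-set of size $k$ with expected loss at most $\min\{k,em\}^k$. Among core-sets of size $k$, the bound $k^k$ is optimal within a factor of $4$, and every deterministic rule loses its square, up to a constant. Among all core-sets of polynomial size, the dependence on both $k$ and $m$ is optimal up to a constant in the base.

We have not determined that constant when $m<k$ or when the size exceeds $k$. For superpolynomial sizes $s$, our bounds match only when $s\le2^{k/m}$. It would also be interesting to know whether one core-set of size $k$ can have both expected loss $O(k)^k$ and loss $O(k)^{2k}$ for every outcome of its coins.

\end{document}
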